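\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{enumerate,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assu}[thm]{Assumption}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Num}{\operatorname{Num}}
\newcommand{\Tors}{\operatorname{Tors}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\pp}{\mathbb P}
\newcommand{\si}{\sigma}
\numberwithin{equation}{section}

\title[Automorphisms of surfaces with $p_g=0$]
{Automorphisms of prime order of surfaces of general type with $p_g=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Mathematics Subject Classification}: 14J29, 14J50.}

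\begin{document}
\begin{abstract}
Let $S$ be a minimal surface of general type with $p_g=0$. We prove that an
automorphism of $S$ of prime order $p$ satisfies $p\le 23$, and that
$p\le 2K_S^2+5$ if $K_S^2\le 7$. In particular, the largest prime order of an
automorphism of a numerical Campedelli surface is exactly $7$.

The proof shows that an automorphism of larger order would preserve a
configuration of rational and elliptic curves whose complement violates the
logarithmic Miyaoka--Yau inequality.
\end{abstract}
\maketitle

\section{Introduction}

A minimal surface of general type with $p_g=0$ has $q=0$ and $1\le K^2\le 9$. It
is called a numerical Godeaux surface if $K^2=1$ and a numerical Campedelli
surface if $K^2=2$. Many of the known surfaces with $p_g=0$ were found as Galois
covers, and one would like to know which symmetries such a surface can have.

Most of the work on this question concerns involutions. These were studied on
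numerical Godeaux surfaces in \cite{KL} and \cite{CCM}, on numerical Campedelli
surfaces by Calabri, Mendes Lopes and Pardini (\cite{CMP}), and on surfaces with
$K^2=7$ by several authors (see \cite{CS} and the references there). All the
automorphism groups are known for $K^2=9$, from the arithmetic classification of
fake projective planes (\cite{PY}, \cite{CaS}; cf.\ \cite{Keum}): they have order
$1$, $3$, $9$ or $21$. There are also results for particular families, such as the
classical Campedelli surfaces (\cite{Ku}) and the quaternionic fake quadrics
(\cite{DR}). For an arbitrary surface there is Xiao's inequality
$|\Aut(S)|\le 42^2K^2_S$ (\cite{Xiao}).

Here we bound the primes that divide $|\Aut(S)|$ for every surface with $p_g=0$.

\begin{thm}\label{main}
Let $S$ be a minimal surface of general type with $p_g(S)=0$, and let $\si$ be an
automorphism of $S$ of prime order $p$. Then $p\le 23$. If $K^2_S\le 7$, then
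\[
p\le 2K_S^2+5 .
\]
\end{thm}

Explicitly, with the known result for $K^2=9$ in the last column:
\[
\begin{array}{c|ccccccccc}
K_S^2&1&2&3&4&5&6&7&8&9\\ \hline
p\le &7&7&11&13&13&17&19&23&7
\end{array}
\]
For the surfaces considered in \cite{CMP} the bound is optimal.

\begin{cor}\label{camp}
The order of the automorphism group of a numerical Campedelli surface has no prime
factor greater than $7$. There is a numerical Campedelli surface with an
automorphism of order $7$.
\end{cor}

We also obtain some information on the primes $p\ge 11$ left open by the table.
Write $\Tors(S)$ for the torsion subgroup of $\Pic(S)$. Then:
\begin{itemize}
\item if $p$ divides $|\Tors(S)|$, then $p\le 2K^2_S+3$ (see \S 4);
\item if $p$ does not divide $|\Tors(S)|$ and $K^2_S\le 7$, then $\si$ preserves a
curve $C$ with $K_SC\le K_S^2+1$ whose normalization is a cyclic cover of $\pp^1$
of degree $p$ branched on three points (see \S 3);
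\item in the latter case $p^2$ does not divide $|\Aut(S)|$ (see \S 3).
\end{itemize}
These results fall short of a classification of the pairs $(S,\si)$. In
particular, we do not know whether any prime $p\ge 11$ actually occurs.

The idea of the proof is as follows. If $p\ge 11$, then $\si$ acts trivially on
rational cohomology, so its fixed locus has the same Euler number as $S$.
Riemann--Roch provides many invariant curves of small genus, and for large $p$
their components are rational or elliptic. We show that these curves, together
with the fixed curves, miss at most one fixed point. The complement of their union
then has Euler number at most $1$, which is too small.

Combining fixed point formulae with the Miyaoka--Yau inequality to study
cohomologically trivial automorphisms goes back to Peters (\cite{Pe}); see
\cite{CF} for recent work on such automorphisms. Restricting an automorphism to an
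invariant curve of bounded genus is a classical device. Lemma \ref{weights} is a
variant for odd primes of the usual lattice argument for even sets of nodes (cf.\
\cite{Be2}, \cite[\S 3]{CMP}), and the estimates on a canonical map in \S 4 follow
Beauville (\cite{Be1}).

In \S 2 we prove the two facts on Euler numbers on which the argument rests. In
\S 3 we treat the primes that do not divide $|\Tors(S)|$, and in \S 4 those that
do. In \S 5 we describe a numerical Campedelli surface with an automorphism of
order $7$.

\medskip
{\bf Notation and conventions.} The ground field is $\mathbb C$. We write $\equiv$
for linear and $\sim$ for numerical equivalence, $\Num(X)$ for the group of
numerical classes on $X$, and $e(X)$ for the topological Euler number. The
{\em genus} of an irreducible curve is the genus of its normalization, and $p_a$ is
the arithmetic genus. A {\em $-2$-curve} is a smooth rational curve with
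self-intersection $-2$. A curve is {\em invariant} if it is mapped to itself, and
{\em fixed} if it is fixed pointwise.

We often use two consequences of the Hurwitz formula. An automorphism of prime
order $p$ of a smooth curve of genus $g\ge2$ has $p\le 2g+1$. An automorphism of
prime order $p\ge5$ of a smooth curve of genus $1$ has no fixed points.

\section{Invariant curves on a surface with $p_g=0$}

In \S\S 2--4 we work under the following hypothesis.

\begin{assu}
$S$ is a minimal surface of general type with $p_g(S)=0$. We write $K:=K_S$ and
$k:=K^2$, and we assume $k\le 8$. Moreover, $\si$ is an automorphism of $S$ of
prime order $p\ge 11$, with fixed locus $\Phi$.
\end{assu}

The lattice $\Num(S)$ is $H^2(S,\Z)$ modulo torsion. It is unimodular of signature
$(1,9-k)$. Its rank is less than $p-1$, so $\si$ acts trivially on it. The
Lefschetz formula gives
\begin{equation}\label{lef}
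e(\Phi)=e(S)=12-k,\qquad e(S\setminus\Phi)=0 .
\end{equation}

We use the logarithmic Miyaoka--Yau inequality in the following form.

\begin{thm}[\cite{KNS}, \cite{La}]\label{BMY}
Let $(X,\Gamma)$ be a projective log canonical surface pair. Assume that $\Gamma$
is reduced, $X\setminus\Gamma$ is smooth and $K_X+\Gamma$ is nef and big. Then
$(K_X+\Gamma)^2\le 3e(X\setminus\Gamma)$.
\end{thm}

\begin{lem}\label{lower}
Let $B\subset S$ be a reduced connected curve that supports a divisor of positive
self-intersection. Then
\[
3e(S\setminus B)>k+\tfrac12KB .
\]
\end{lem}

\begin{proof}
Let $\pi\colon X\to S$ be a log resolution of $B$ that is an isomorphism over
$S\setminus B$, and let $B'$ be the reduced inverse image of $B$. Then
$K_X+B'=\pi^*K+Z$, where $Z\ge B'$ is supported on $B'$. Let $K_X+B'=P+N$ be the
Zariski decomposition. Since $\pi^*K$ is nef, we have $N\le Z$.

The log minimal model program gives a birational morphism $\varphi\colon X\to X_0$
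that contracts the components of $N$. The pair $(X_0,B_0)$, where
$B_0:=\varphi_*B'$, is divisorially log terminal, and $P=\varphi^*(K_{X_0}+B_0)$.
The curve $B'$ is connected and not negative definite. Hence $B_0\ne0$ and every
contracted curve is mapped into $B_0$. So $X_0\setminus B_0\simeq S\setminus B$,
and Theorem \ref{BMY} gives $P^2\le 3e(S\setminus B)$.

Write $P=K_X+\Delta$, with $\Delta:=B'-N$, and let $C$ be a component of $B$ with
$KC>0$. We claim that $C$ has coefficient at least $\frac12$ in $\pi_*\Delta$. If
$\varphi$ does not contract $C$, the coefficient is $1$.

Suppose that $C$ is contracted. The minimal resolution $X_1$ of $X_0$ dominates
the minimal surface $S$. So $C$ appears on $X_1$ as an exceptional curve over a
singular point of $X_0$ lying on $B_0$, and it has positive canonical degree. By
\cite[Theorem 4.15]{KM}, the exceptional curves over this point form a chain
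$E_1,\dots,E_r$ of smooth rational curves, and the strict transform of $B_0$ meets
the chain once, on $E_r$. Set $n_i:=-E_i^2\ge2$, and let $1-a_i$ be the coefficient
of $E_i$ in $\Delta$. Then $a_i>0$ and
\[
n_ia_i=a_{i-1}+a_{i+1},\qquad\text{where } a_0:=1,\ a_{r+1}:=0 .
\]
The sequence $(a_i)$ is convex and ends at its minimum, so it is decreasing. If
$E_i$ corresponds to $C$, then $n_i\ge3$, and therefore $3a_i\le1+a_i$. This
proves the claim.

It follows that $P\cdot\pi^*K\ge k+\frac12KB$. Moreover $PZ\ge PB'>0$ by the index
theorem, because $P$ is nef and big and $B'$ is not negative definite. Hence
$P^2=P\cdot\pi^*K+PZ>k+\frac12KB$.
\end{proof}

Next we compute the Euler number of the complement of an invariant configuration
of small genus.

\begin{lem}\label{upper}
Let $D_1,\dots,D_m$ be invariant effective divisors that are nef and big and
satisfy, for all $i,j$,
\[
KD_i<p,\qquad p_a(D_i)<p-1,\qquad D_iD_j<p .
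\]
Let $D$ be the union of their supports and of a (possibly empty) set of
$-2$-curves $E$ with $D_iE<p$ for every $i$. Let $B$ be the union of $D$ and of
the fixed curves of $\si$. Then:
\begin{enumerate}[\rm(i)]
\item every component of $D$ is invariant, and a component of $D_i$ has
arithmetic genus at most $p_a(D_i)$;
\item if every component of $D$ is either fixed or of genus at most $1$, then
$e(S\setminus B)$ is the number of isolated fixed points of $\si$ outside $D$.
\end{enumerate}
\end{lem}

\begin{proof}
A $-2$-curve is the only irreducible curve in its numerical class, so it is
invariant. Any other component of $D_i$ has positive canonical degree, so its
orbit has fewer than $p$ elements and it is invariant too.

A nef and big effective divisor is $1$-connected. Hence
$h^1(\OO_{D'})\le h^1(\OO_{D_i})=p_a(D_i)$ for every $0<D'\le D_i$. This proves
(i). It also shows that a component of $D$ has fewer than $p$ singular points and
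fewer than $p$ branches at each point.

Let $C,C'$ be distinct components of $D$. We claim that $CC'<p$. This is clear if
both are $-2$-curves, so we may assume $C\le D_i$. If also $C'\le D_i$, then
$CC'-1\le h^1(\OO_{C+C'})\le p_a(D_i)$. Otherwise $CC'\le D_iC'$. This is less than
$p$ if $C'$ is one of the added $-2$-curves, and it is at most $D_iD_j$ if
$C'\le D_j$, since $D_i$ is nef.

Therefore every singular point of $D$ is fixed, and every branch of $D$ at a fixed
point is invariant. So $D\setminus\Phi$ is the disjoint union of the
normalizations of the components of $D$, with the fixed points removed. Under the
hypothesis of (ii), each of these is empty, a copy of $\mathbb C^*$, or an
elliptic curve. Hence $e(D\setminus\Phi)=0$, and by \eqref{lef}
\[
e(S\setminus B)=e(\Phi\setminus B)+e(S\setminus\Phi)-e(D\setminus\Phi)
=e(\Phi\setminus B). \qedhere
\]
\end{proof}

The two lemmas already settle the case $k=1$.

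\begin{prop}\label{god}
One has $k\ge2$.
\end{prop}

\begin{proof}
Suppose that $k=1$. Then $|2K|$ is a pencil of curves of arithmetic genus $4$, and
Lemma \ref{upper} applies to its invariant members. Since $p>9$, their components
are fixed or of genus at most $1$. Such curves cannot cover $S$, so $\si$ has two
distinct eigenvalues on $H^0(2K)$.

Let $D_1,D_2$ be the two invariant bicanonical curves. An eigensection that does
not vanish at a fixed point has the same eigenvalue as the fibre of $2K$ at that
point. Hence $\Phi\subset D_1\cup D_2$, and Lemma \ref{upper} gives
$e(S\setminus(D_1\cup D_2))=0$. This contradicts Lemma \ref{lower}.
\end{proof}

\section{Automorphisms of order prime to the torsion}

In this section we assume that $p$ does not divide $|\Tors(S)|$. By Proposition
\ref{god} we have $2\le k\le 8$.

The fibres of $\Pic(S)\to\Num(S)$ are invariant and have cardinality prime to $p$.
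So every numerical class contains an invariant line bundle, and
\begin{equation}\label{modp}
\Pic(S)^{\si}\otimes\F_p\simeq\Num(S)\otimes\F_p .
\end{equation}

\subsection{Fixed points outside a configuration}

\begin{lem}\label{weights}
Let $D$ be a curve whose components are invariant and span $\Num(S)\otimes\F_p$.
Then at most one isolated fixed point of $\si$ lies outside $D$.
\end{lem}

\begin{proof}
Suppose that $x_1,x_2$ are two such points. By \eqref{lef} there is a third fixed
point $x_0$.

Every invariant line bundle can be linearized for $\si$. The ratio of the
eigenvalues of $\si$ on its fibres at $x_1$ and $x_2$ does not depend on the
linearization, and defines a homomorphism $\delta\colon\Pic(S)^\si\to\mu_p$. This
homomorphism is trivial on the components of $D$, since they miss $x_1$ and $x_2$.
By \eqref{modp}, $\delta$ is trivial.

Let $Y:=S/\si$, let $y_i\in Y$ be the image of $x_i$, and let $T\to Y$ be the
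minimal resolution. Then $p_g(T)=0$, so $\Num(T)$ is unimodular. For $i=1,2$, let
$M_i\subset\Num(T)$ be the lattice spanned by the exceptional curves over $y_i$,
and set $M:=M_1\oplus M_2$. The local class group of $Y$ at $y_i$ is
$M_i^*/M_i\simeq\Z/p$.

A Weil divisor on $Y$ is Cartier at $y_i$ if and only if its pull back to $S$ has
an invariant local equation at $x_i$. Since $\delta$ is trivial, a divisor that is
Cartier at $y_1$ is also Cartier at $y_2$. Thus the natural map
$\Num(T)\to M^*/M$ is not surjective.

By duality there is $u\in M^*\setminus M$ that has integral intersection with
every element of $\Num(T)$. By unimodularity, $u$ is the class of a divisor on
$T$. Let $N$ be its push forward to $Y$. Then $N$ is numerically trivial, and its
local class at $y_1$ or at $y_2$ has order $p$. On the other hand, $N$ is Cartier
at $y_0$, because $u$ is orthogonal to the exceptional curves over $y_0$ and $Y$
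has rational singularities.

The pull back $N_S$ of $N$ to $S$ is numerically trivial. So
$rN_S=\operatorname{div}(\psi)$ for some integer $r$ prime to $p$ and some rational
function $\psi$, which is an eigenfunction of $\si$. Let $f$ be an invariant local
equation of $N_S$ at $x_0$. Then $\psi/f^r$ is a unit at the fixed point $x_0$, so
$\psi$ is invariant. Hence $rN$ is principal on $Y$. This is impossible, since one
of the local classes of $N$ has order $p$.
\end{proof}

\subsection{Curves of small genus}

Let $\cA$ be the set of classes $A\in\Num(S)$ with $A^2=-1$ and $KA=1$. If $k=8$,
we also include in $\cA$ the classes with $A^2=0$ and $KA=2$. The set $\cA$ is
finite by the index theorem.

\begin{lem}\label{span}
The set $\cA$ contains a basis of $\Num(S)$, and the classes $K+A$, for $A\in\cA$,
span $\Num(S)\otimes\F_p$.
\end{lem}

\begin{proof}
If $\Num(S)$ is even, then $k=8$ and there is a basis $F_1,F_2$ with $F_i^2=0$,
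$F_1F_2=1$ and $K\sim2F_1+2F_2$. The classes $K+F_1$, $K+F_2$ span a sublattice of
index $5$.

Assume that $\Num(S)$ is odd, and set $n:=9-k$. Choose an orthogonal basis
$h,e_1,\dots,e_n$, with $h^2=1$ and $e_i^2=-1$, such that $K\sim ah-\sum b_ie_i$
with $a>0$ minimal and $b_1\ge\dots\ge b_n\ge0$. All these coefficients are odd.
We recall the standard argument showing that $a=3$ and $b_i=1$.

This is immediate for $n=1$. For $n=2$, reflecting in $h-e_1-e_2$ and using parity
gives $a\ge b_1+b_2+1$. So $7\ge 2b_1b_2+2b_1+2b_2+1$, which proves the assertion.
For $n\ge3$, reflecting in $h-e_1-e_2-e_3$ gives $a\ge b_1+b_2+b_3$. Hence
\[
9-n\ge2(b_1b_2+b_1b_3+b_2b_3)-(n-3)b_3^2\ge(9-n)b_3^2,
\]
and again the assertion follows.

If $n\ge2$, then $e_1,\dots,e_n,h-e_1-e_2$ is a basis contained in $\cA$. On this
basis the map $A\mapsto K+A$ agrees with the linear map $A\mapsto A+(KA)K$, which
has determinant $k+1$. If $n=1$, we take the basis $e_1,h-e_1$, and the
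corresponding classes $3h$ and $4h-2e_1$ span a sublattice of index $6$. In all
cases the index is prime to $p$.
\end{proof}

The reflections in the $-2$-curves generate a finite Weyl group, which fixes $K$
and preserves $\cA$. Each orbit in $\cA$ meets the subset
\[
\cA^+:=\{A\in\cA \mid AE\ge0\text{ for every $-2$-curve }E\}.
\]

\begin{lem}\label{nef}
Let $A\in\cA^+$ and let $L$ be a line bundle with $L\sim K+A$. Then $L$ is nef and
big, and $h^0(L)\ge1$. The curves of $|L|$ have arithmetic genus $k+2$ if
$A^2=-1$, and $12$ if $A^2=0$.
\end{lem}

\begin{proof}
We have $h^2(L)=0$, since $KA>0$, and $\chi(L)=1+\frac12(A^2+KA)\ge1$. Also
$L^2>0$, and the genus is given by adjunction.

Suppose that $LC<0$ for an irreducible curve $C$. Since $A\in\cA^+$, we have
$d:=KC\ge1$. Moreover $AC\le-d-1$ and $C^2\ge-d-2$. We apply the Cauchy--Schwarz
inequality to the projections of $A$ and $C$ to the negative definite space
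$K^\perp$.

If $A^2=-1$, then, with $t:=1+1/k$, we get
\[
(td+1)^2\le(AC-d/k)^2\le t\,(d+2+d^2/k).
\]
This is equivalent to $t(d^2+d-2)+1\le0$, which is false. If $A^2=0$, then $k=8$
and we get $(\frac54d+1)^2\le\frac12(d+2+\frac18d^2)$, which is false as well.
\end{proof}

\subsection{The bound}

For every $A\in\cA^+$, choose at least one invariant line bundle $L\sim K+A$. If
$k=2$, take all of them. In each of the systems $|L|$, choose an invariant
divisor. Denote these divisors by $D_1,\dots,D_m$.

\begin{prop}\label{key}
Assume that $k\le7$, or that $k=8$ and $p\ge17$. Then, for any choice as above,
some $D_i$ has a component of genus at least $2$ that is invariant and not fixed.
\end{prop}

\begin{proof}
Let $D$ be the union of the supports of the $D_i$ and of all the $-2$-curves of
$S$. Let $B$ be the union of $D$ and of the fixed curves.

We first check the hypotheses of Lemma \ref{upper}. By Cauchy--Schwarz in
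$K^\perp$, we have $D_iE\le1$ for every $-2$-curve $E$. If $k\le7$, the same
inequality gives $AA'\le1+2/k$ for $A,A'\in\cA$. Hence
\[
KD_i=k+1\le8,\qquad p_a(D_i)=k+2\le9,\qquad D_iD_j\le10 .
\]
If $k=8$, then $KD_i\le10$, $p_a(D_i)\le12$ and $D_iD_j\le13$. So Lemma
\ref{upper} applies, and the components of $D$ are invariant.

Every $A\in\cA$ differs from an element of $\cA^+$ by an integral combination of
$-2$-curves. By Lemma \ref{span}, the components of $D$ span $\Num(S)\otimes\F_p$,
and hence also $\Num(S)\otimes\Q$.

Next we show that $B$ is connected. The union of the $D_i$ is connected, since
they are nef and big. Let $\Gamma$ be a connected component of the union of the
$-2$-curves. If $\Gamma$ missed all the $D_i$, its components would be orthogonal
to $\cA^+$. Their orthogonal complement is stable under the Weyl group, so they
would be orthogonal to $\cA$, contrary to Lemma \ref{span}. Thus $D$ is connected.
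Every curve on $S$ meets $D$, so $B$ is connected too.

Suppose now that the statement is false. Then Lemmas \ref{upper} and
\ref{weights} give $e(S\setminus B)\le1$, and Lemma \ref{lower} gives
\[
k+\tfrac12KB<3 .
\]
This is a contradiction unless $k=2$ and $KB=1$.

In the remaining case, $D$ consists of the $-2$-curves and of a single curve $C$
with $KC=1$. Its components are independent in $\Num(S)$, so two numerically
equivalent divisors supported on $D$ are equal. For $k=2$ we have used all the
invariant line bundles in each class $K+A$, $A\in\cA^+$. It follows that
$\Tors(S)^\si=0$.

Let $\Lambda$ be the lattice spanned by the $-2$-curves. We have $KD_i=3$, so
$K+A-3C\in\Lambda$ for every $A\in\cA$. The set $\cA$ contains a basis of
$\Num(S)$, and all its elements have $KA=1$. So their differences generate the
lattice $K^\perp$, and therefore $\Lambda=K^\perp$.

In particular $K\sim2C+Z$, where $Z$ is an integral combination of $-2$-curves.
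Since $ZE=-2CE\le0$ for every $-2$-curve $E$, negative definiteness gives $Z\ge0$.
The class of $K-2C-Z$ lies in $\Tors(S)^\si=0$. Hence $K\equiv2C+Z$, contradicting
$p_g(S)=0$.
\end{proof}

\begin{cor}\label{coprime}
If $k=8$, then $p\le23$. If $k\le7$, then:
\begin{enumerate}[\rm(i)]
\item $p\le2k+5$;
\item there is an invariant curve $C$ of genus $(p-1)/2$ with $KC\le k+1$, on
whose normalization $\si$ acts with three fixed points and with quotient $\pp^1$;
\item $p^2$ does not divide $|\Aut(S)|$.
\end{enumerate}
\end{cor}

\begin{proof}
If $k=8$ we may assume $p\ge17$. Let $C$ be the component given by Proposition
\ref{key}, and let $g$ be its genus. Then $p\le2g+1$. By Lemmas \ref{upper} and
\ref{nef}, we have $g\le12$ if $k=8$ and $g\le k+2$ if $k\le7$. This proves both
bounds.

Assume $k\le7$. Then $2\le g\le9<p-1$. A cyclic cover cannot have exactly one
branch point, so the Hurwitz formula leaves only the possibility described in (ii).

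For (iii), note that $k\ge3$ by (i). Suppose that $H\subset\Aut(S)$ has order
$p^2$. Then $H$ is abelian and acts trivially on $\Num(S)$, and we may assume
$\si\in H$. Every numerical class contains an $H$-invariant line bundle. Since $p$
does not divide $e(S)$, the group $H$ has a fixed point, so these line bundles can
be linearized for $H$. We can therefore choose the $D_i$ to be $H$-invariant.

The curve $C$ of Proposition \ref{key} is then $H$-invariant, because $KD_i<p$. An
abelian group acting faithfully on a curve of genus $g\ge2$ has order at most
$4g+4$, and $4g+4\le40<p^2$. So $C$ is fixed by an element $\tau\in H$ of order
$p$. But the Smith inequality and \eqref{lef}, applied to $\tau$, give
\[
\dim H^*(S^\tau,\F_p)\le\dim H^*(S,\F_p)=e(S)=e(S^\tau).
\]
Hence the fixed locus $S^\tau$ has no odd cohomology, and $C$ is rational. This is
a contradiction.
\end{proof}

\section{Automorphisms whose order divides the torsion}

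When $p$ divides $|\Tors(S)|$, a numerical class need not contain an invariant
line bundle. We use paracanonical curves instead.

\begin{prop}\label{tors}
If $p$ divides $|\Tors(S)|$, then $p\le2k+3$.
\end{prop}

\begin{proof}
Suppose that $p>2k+3$. The $p$-torsion subgroup of $\Pic(S)$ is a nonzero vector
space over $\F_p$, so it contains an invariant element $\eta\ne0$. By
Riemann--Roch, the system $|K+j\eta|$ is not empty for $j=1,\dots,p-1$. Choose an
invariant divisor $D_j$ in it, and let $D$ be the union of the supports of the
$D_j$.

Each $D_j$ is numerically equivalent to $K$ and has arithmetic genus $k+1$. So
Lemma \ref{upper} applies, and every component of $D$ is fixed or of genus at most
$1$. If $\Phi\subset D$, then $e(S\setminus D)=0$, contrary to Lemma \ref{lower}.
Hence there is a fixed point $x\notin D$.

Let $V\to S$ be the \'etale cyclic cover of degree $p$ defined by $\eta$, so that
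$K_V^2=pk$. Lift $\si$ to an automorphism $\tilde\si$ of $V$ that fixes a point
$\tilde x$ over $x$. Then $\tilde\si^p$ is a covering transformation with a fixed
point, so $\tilde\si$ has order $p$.

The pull back of $D_j$ is the divisor of a section $s_j\in H^0(K_V)$. The $s_j$
are linearly independent, since they belong to different characters of the
covering group. They are eigenvectors of $\tilde\si$ and do not vanish at
$\tilde x$, so they all have the same eigenvalue. Thus the rational map
\[
\psi=(s_1:\dots:s_{p-1})\colon V\dashrightarrow\pp^{p-2}
\]
satisfies $\psi\circ\tilde\si=\psi$.

If the image of $\psi$ is a surface, it has degree at least $p-3$, and
$\deg\psi\ge p$. Then $pk\ge p(p-3)$, which is false.

So the image is a curve, of degree at least $p-2$. Let $F$ be an irreducible
component of a general fibre of $\psi$. It has genus at least $2$, and
$K_VF\ge1$. If $\tilde\si(F)\ne F$, then $pk\ge p(p-2)K_VF$, which is again false.
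Hence $\tilde\si$ acts on $F$, and it does so nontrivially because $F$ is general.

From $pk\ge(p-2)K_VF$ and $p-2>2k$ we get $K_VF\le k$. The index theorem gives
$F^2\le k/p<1$, so $F^2=0$ and $F$ has genus at most $k/2+1$. Therefore
$p\le k+3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
There is nothing to prove if $p\le7$. If $p\ge11$ and $K_S^2\le8$, the statement
follows from Proposition \ref{god}, Corollary \ref{coprime} and Proposition
\ref{tors}. If $K_S^2=9$, then $|\Aut(S)|$ is $1$, $3$, $9$ or $21$ by \cite{PY}
and \cite{CaS}.
\end{proof}

\section{An example}

The first assertion of Corollary \ref{camp} is the case $K_S^2=2$ of Theorem
\ref{main}. For the second we use a symmetric member of the classical family with
torsion $(\Z/2)^3$ (cf.\ \cite{Ku}, \cite[\S 5]{CMP}).

Let $x_i$, $i\in\Z/7$, be homogeneous coordinates on $\pp^6$, and let $\zeta$ be a
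primitive seventh root of unity. Define $Y\subset\pp^6$ by
\[
\sum_{i\in\Z/7}\zeta^{ij}x_i^2=0,\qquad j=0,1,2,3 .
\]
The $4\times4$ minors of the coefficient matrix are nonzero Vandermonde
determinants. Hence every point of $Y$ has at least five nonzero coordinates, and
$Y$ is a smooth surface. It has $K_Y=\OO_Y(1)$, $K_Y^2=16$, $q(Y)=0$ and
$\chi(\OO_Y)=8$.

Let $\alpha$ be a generator of $\F_8^*$. We let an element $a$ of the additive
group $G:=\F_8$ act by
\[
x_i\mapsto(-1)^{\operatorname{Tr}(a\alpha^i)}x_i .
\]
An element $a\ne0$ changes exactly four signs, so its fixed points in $\pp^6$ have
at most four nonzero coordinates. Thus $G$ acts freely on $Y$, and $S:=Y/G$ is a
numerical Campedelli surface.

The cyclic permutation $x_i\mapsto x_{i+1}$ multiplies each of the four equations
by a constant, and it normalizes $G$. It induces an automorphism of $S$ of
order $7$.

\end{document}
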